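\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{prob}{Open Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Sparse Ramsey graphs for cycles]{On sparse Ramsey graphs for a pair of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Bednarska-Bzd\c{e}ga and {\L}uczak: for $4\le 2d\le n$ the pair $(C_n,C_{2d})$ has a Ramsey graph with at most $(1+\eta)r(C_n,C_{2d})$ vertices and $A_\eta n$ edges. The proof avoids the Regularity Lemma, uses one construction for all $d$, and gives $A_\eta=O(\eta^{-11})$.
\end{abstract}

\maketitle

\section{Introduction}

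The notation $G\to(H_1,H_2)$ means that, however the edges of a graph $G$ are colored blue and red, there is a blue copy of $H_1$ or a red copy of $H_2$. The least number of vertices of such a graph is the \textbf{Ramsey number} $r(H_1,H_2)$, and the least number of edges is the \textbf{size Ramsey number} $\hat r(H_1,H_2)$.

This note concerns the pair $(C_n,C_{2d})$, where $n\ge 2d\ge 4$. Put
$$
R(n,d)=\begin{cases} n+d & \text{if $n$ is even},\\ \max\{n+d,\,4d\} & \text{if $n$ is odd}.\end{cases}
$$
By a theorem of Rosta~\cite{R} and of Faudree and Schelp~\cite{FS},
\begin{equation}\label{eq:ramsey}
r(C_n,C_{2d})=R(n,d)-1,\qquad\text{except that}\quad r(C_4,C_4)=6.
\end{equation}
The linearity of size Ramsey numbers of long cycles was first proved by Haxell, Kohayakawa, and {\L}uczak~\cite{HKL}, who used the sparse Regularity Lemma. Proofs without it were found by Javadi, Khoeini, Omidi, and Pokrovskiy~\cite{JKOP}, by Brada\v{c}, Dragani\'c, and Sudakov~\cite{BDS}, and recently by Wang and Wang~\cite{WW}, but their graphs have many more vertices than the Ramsey number. Graphs with linearly many edges and an asymptotically optimal number of vertices were obtained in the diagonal case by Letzter~\cite{Let} for paths, and by Krivelevich, Kronenberg, and Mond~\cite{KKM} and Ara\'ujo, Pavez-Sign\'e, and Sanhueza-Matamala~\cite{APS} for cycles. All three papers rely on sparse regularity.

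Bednarska-Bzd\c{e}ga and {\L}uczak~\cite{BL} showed that such graphs exist for every even length of the shorter cycle. We give a new proof of their theorem. Only the last sentence of the statement below does not appear in~\cite{BL}.

\begin{theorem}\label{thm:main}
Let $\eta>0$. There is a constant $A_\eta$ such that, whenever $n\ge 2d\ge4$, some graph $G$ with at most $(1+\eta)r(C_n,C_{2d})$ vertices and at most $A_\eta n$ edges satisfies $G\to(C_n,C_{2d})$.

Moreover, for $\eta\le1$ both $A_\eta$ and the maximum degree of $G$ can be taken to be $O(\eta^{-11})$.
\end{theorem}

The argument in~\cite{BL} depends on the size of $d$. For bounded $d$ it rests on the work of Pokrovskiy and Sudakov~\cite{PS} on $r(C_n,K_{d,d})$. For larger $d$ it uses the sparse Regularity Lemma, a lemma of Balogh, Csaba, and Samotij~\cite{BCS}, and expanding trees. When $d$ is at most logarithmic in $n$, many graphs obtained in this way have to be glued into a ring. The case when $d$ is of order $n$ needs a further analysis of the reduced graph, which is only outlined there.

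We need none of these tools. We take a bounded degree expander and replace its vertices by cliques of constant size. Graphs of this kind are familiar in size Ramsey theory, see for instance Clemens et al.~\cite{CJK}. Our main observation is that in such a graph the pigeonhole principle lengthens a monochromatic cycle by exactly two, unless about half of its vertices have few neighbors of its color outside the cycle. This gives cycles of exact length. It also lets us argue in the spirit of Gerencs\'er and Gy\'arf\'as~\cite{GG}, who turned a longest path of one color in a complete graph into a longer path of the other color. The outcome is the following statement, which we prove from first principles.

\begin{theorem}\label{thm:host}
Let $q$ be a positive integer, let $N$ be a positive multiple of $4000q^9$, and put $m=2N/q$. There is a graph $G$ on $N$ vertices, with maximum degree less than $2\cdot10^4q^{11}$, such that $G\to(C_n,C_{2d})$ for all $n\ge2d\ge4$ satisfying
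$$n\ge 5000m\qquad\text{and}\qquad N\ge R(n,d)+5000m.$$
\end{theorem}

The constants are chosen so that the inequalities are easy to check. We prove Theorem~\ref{thm:host} in Section~\ref{s:host} and deduce Theorem~\ref{thm:main} from it in Section~\ref{s:main}. Section~\ref{s:remarks} contains a remark on the method and a question.

\section{Proof of Theorem~\ref{thm:host}}\label{s:host}

Throughout this section
$$t=1000q^8,\qquad s=4qt,\qquad D=5q^2,\qquad h=N/s,\qquad\text{so that}\quad m=8th.$$
For a path or a cycle $P$ we write $|P|$ for its number of vertices. We begin with the construction.

\begin{lemma}\label{l:graph}
There is a graph $G$, whose vertex set $V$ is split into $h$ \textbf{clusters} of size $s$, with the following properties.
\begin{enumerate}
\item[(i)] Every vertex has fewer than $Ds=2\cdot10^4q^{11}$ neighbors, and at most $D^3s$ vertices lie within distance three of it.
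\item[(ii)] If $A,B\subseteq V$ are disjoint and $|A|,|B|\ge m$, then there are clusters $U,U'$, possibly equal, such that $|A\cap U|,|B\cap U'|\ge4t$ and every vertex of $A\cap U$ is adjacent to every vertex of $B\cap U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $2q^2$ independent uniformly random permutations of $\{1,\dots,h\}$. Form a graph $H$ by joining $i$ to $\pi(i)$ for every $i$ and each of these permutations $\pi$, ignoring loops. Its maximum degree is at most $4q^2<D$. If $I,J$ are disjoint sets of size at least $h/q$, a single permutation satisfies $\pi(I)\cap J=\emptyset$ with probability at most $(1-|J|/h)^{|I|}\le e^{-h/q^2}$. Since $4^he^{-2h}<1$, we can fix $H$ so that it has an edge between any two such sets.

To obtain $G$, replace each vertex of $H$ by a clique of size $s$, and each edge by a complete bipartite graph. Then (i) is clear. If $|A|\ge m$, the clusters with fewer than $4t$ vertices of $A$ cover at most $4th$ of them, so there are at least $4th/s=h/q$ other clusters. The same is true for $B$. The two families of clusters either intersect or are joined by an edge of $H$, which gives (ii).
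\end{proof}

From now on $G$ is this graph, and its edges are colored blue and red. A vertex of a monochromatic cycle $C$ is \textbf{poor} if fewer than $t$ edges of the color of $C$ join it to $V\setminus V(C)$. The next lemma is the heart of the proof. The exchange of edges in it is a standard one in the study of Hamilton cycles; the role of the clusters is to guarantee that it is available.

\begin{lemma}\label{l:switch}
Let $C$ be a monochromatic cycle with at least $m$ edges that have no poor end. Then, by deleting two edges of $C$ and adding two vertices and four edges, one can obtain a cycle of the same color and of length $|C|+2$.
\end{lemma}

\begin{proof}
Orient $C$ and let $u^+$ be the successor of $u$. For each edge $uu^+$ with no poor end, list the ordered pairs $(y,z)$ of distinct vertices outside $C$ such that $yu$ and $u^+z$ are edges of the color of $C$. Together these lists have at least
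$$mt(t-1)\ge 4t^3h=4000q^8t^2h$$
entries. In each entry $y$ and $z$ are within distance three, and there are at most $ND^3s=2000q^8t^2h$ such pairs. Hence some pair $(y,z)$ is listed for two different edges $uu^+$ and $vv^+$. Deleting these edges leaves a path from $u^+$ to $v$ and a path from $v^+$ to $u$, one of which may be a single vertex. The paths $uyv$ and $u^+zv^+$ join them into a cycle.
\end{proof}

Long paths will come from a well-known depth-first search argument, see~\cite{BKS,DP,P}. The bipartite form below can be found in~\cite{Let}; we include the proof.

\begin{lemma}\label{l:dfs}
Let $F$ be a bipartite graph with classes $X,Y$ of size at least $a$, in which there is an edge between any $k$ vertices of $X$ and any $k$ vertices of $Y$. Then $F$ has a path on at least $2a-4k$ vertices.
\end{lemma}

\begin{proof}
We may assume that $|X|=|Y|=a$. We maintain a partition of the vertices into a path $P$ and sets $S,T$, starting with all vertices in $T$. If $P$ is empty, move a vertex from $T$ to $P$. Otherwise, extend $P$ by a neighbor in $T$ of its last vertex or, if there is none, move that last vertex to $S$. There is never an edge between $S$ and $T$, and each step decreases $|T|-|S|$ by one. Stop when $|S|=|T|$. Then $|P|$ is even, so $P$ meets $X$ and $Y$ equally. It follows that $|S\cap X|=|T\cap Y|$ and $|S\cap Y|=|T\cap X|$. Both numbers are less than $k$, so $|P|=2a-2|S|>2a-4k$.
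\end{proof}

We need two more notions. A pair of disjoint sets $(A,B)$ is \textbf{sparse} in a given color if every vertex of $A$ sends fewer than $t$ edges of this color to $B$, or every vertex of $B$ sends fewer than $t$ edges of this color to $A$. A pair $(X,Y)$ of not necessarily disjoint sets is \textbf{$k$-joined} in a given color if no disjoint sets $A\subseteq X$, $B\subseteq Y$ of size $k$ form a pair which is sparse in this color. In particular, there is then an edge of this color between any such $A$ and $B$. Both notions are symmetric and are inherited by subsets.

\begin{fact}\label{f:other}
A pair which is sparse in one color is $m$-joined in the other.
\end{fact}

\begin{proof}
Otherwise some pair of sets of size $m$ is sparse in both colors. By Lemma~\ref{l:graph}(ii) there is a copy of $K_{4t,4t}$ between these sets. It has $16t^2$ edges, but fewer than $4t^2$ of each color, which is impossible.
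\end{proof}

A sparse pair also gives even cycles of the other color, however short. This is why small $d$ needs no separate construction.

\begin{lemma}\label{l:even}
Let $j\ge2$. If $(X,Y)$ is sparse in blue and $|X|,|Y|\ge j+3m$, then there is a red $C_{2j}$.
\end{lemma}

\begin{proof}
Say that every vertex of $X$ has fewer than $t$ blue neighbors in $Y$. Discard at most $h$ vertices from each of $X$ and $Y$, and split the rest of each set into couples, every couple lying within one cluster. Call a couple from $X$ and a couple from $Y$ adjacent if there are four red edges between them.

Let $A\subseteq X$ and $B\subseteq Y$ be unions of $m/2$ couples each, and take $U,U'$ from Lemma~\ref{l:graph}(ii). A couple in $A\cap U$ has fewer than $2t$ blue neighbors in $Y$, while $B\cap U'$ consists of at least $2t$ couples. So some couple in $A$ is adjacent to a couple in $B$. By Lemma~\ref{l:dfs}, there is a path of at least $(j+3m-h)-2m\ge j+1$ couples $\{x_0,x_0'\},\{x_1,x_1'\},\dots$. Then $x_0x_1\cdots x_jx'_{j-1}\cdots x'_1x_0$ is a red $C_{2j}$.
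\end{proof}

In a joined pair we first find a cycle of roughly the right length, and then correct the length by Lemma~\ref{l:switch}. The cycle may use an additional path $P$, which will serve to gain length and to control parity.

\begin{lemma}\label{l:exact}
Fix a color and an integer $k\ge m$. Let $(X,Y)$ be a pair of disjoint sets which is $k$-joined in this color, and let $P$ be a path of this color which avoids $X$ and has $|P|\ge4k$. Put $a=\min\{|X|,|Y\setminus V(P)|\}$, and let $\ell$ be an integer such that
$$20k\le \ell-|P|\le 2a-20k.$$
Suppose that either $V(P)\subseteq Y$, or $\ell$ is even and every second vertex of $P$ lies in $Y$. Then there is a $C_\ell$ of this color.
\end{lemma}

\begin{proof}
All edges below have the fixed color. By Lemma~\ref{l:dfs} there is a path $Q$ on exactly $\ell-|P|$ vertices which alternates between $X$ and $Y\setminus V(P)$. Each of $X$ and $Y$ has at least $10k$ vertices outside $P\cup Q$.

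Let $A_1$ and $A_2$ consist of the vertices of $X$ among the first $2k$ and the last $2k$ vertices of $Q$, respectively. Let $B_1,B_2\subseteq Y$ consist of every second vertex among the first $2k$ and the last $2k$ vertices of $P$. By the assumption on $P$, we can choose them so that the distances along $P$ from $B_1$ to $B_2$ have the parity of $\ell$. The distances along $Q$ from $A_1$ to $A_2$ are even. Each of the four sets has size $k$, so there is an edge between $A_1$ and $B_1$, and one between $A_2$ and $B_2$. Together with subpaths of $P$ and $Q$, they form a cycle $C_0$ which contains at least $16k$ edges of $Q$ and satisfies
$$\ell-8k\le |C_0|\le\ell,\qquad |C_0|\equiv\ell\pmod 2.$$

Now apply Lemma~\ref{l:switch} repeatedly until the length is $\ell$. To see that this is possible, consider a cycle $C$ with $|C|<\ell$ reached in the process. Fewer than $4k$ steps have been made, so $C$ still contains at least $8k$ edges of $Q$ and misses at least $2k$ vertices of each of $X$ and $Y$. Since $(X,Y)$ is $k$-joined, each of $X$ and $Y$ contains fewer than $k$ poor vertices of $C$. Hence at least $8k-4k\ge m$ edges of $C$ have no poor end, and Lemma~\ref{l:switch} applies again.
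\end{proof}

We shall also use the following consequence. For $Y=W$ it is close to a result of Friedman and Krivelevich~\cite{FK}.

\begin{cor}\label{cor:all}
Let $k\ge m$ and $Y\subseteq W\subseteq V$. If $(Y,W)$ is $k$-joined in some color, then there is a $C_\ell$ of this color for every $\ell$ such that
$$24k\le\ell\le\min\{2|Y|,|W|\}-24k.$$
\end{cor}

\begin{proof}
Put $a=\lceil\ell/2\rceil+8k$, so that $|Y|\ge a+4k$ and $|W|\ge2a+4k$. Lemma~\ref{l:dfs}, applied to two disjoint subsets of $Y$ of size $4k$, gives a path $P$ of the given color on $4k$ vertices of $Y$. Choose $Y_0\subseteq Y\setminus V(P)$ and then $X\subseteq W\setminus(Y_0\cup V(P))$, both of size $a$. Now apply Lemma~\ref{l:exact} to the pair $(X,Y_0\cup V(P))$ and the path $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Suppose that there is no blue $C_n$ and no red $C_{2d}$. Call $n$ the \textbf{target} of blue and $2d$ the target of red. A monochromatic cycle is \textbf{admissible} if its length is at most the target of its color and has the same parity as this target.

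We first find a fairly long admissible cycle. As $4800m\le n\le N-4800m$, Corollary~\ref{cor:all} shows that $(V,V)$ is not $200m$-joined in blue. So two sets of size $200m$ form a pair which is sparse in blue, and Lemma~\ref{l:even} gives a red $C_{2j}$ for every $2\le j\le197m$. Therefore $n\ge2d>394m$, and there is an admissible cycle of length $394m$.

Let $C$ be a longest admissible cycle, put $c=|C|\ge394m$, and let $Y=V\setminus V(C)$. We call the color of $C$ the first color and the other one the second, and we denote their targets by $\ell_1$ and $\ell_2$. Since $c\le\ell_1-2$, there is no cycle of length $c+2$ in the first color. By Lemma~\ref{l:switch}, more than $c-m$ edges of $C$ have a poor end, so we can choose a set $X$ of exactly $\lceil(c-m)/2\rceil$ poor vertices. The pair $(X,Y)$ is sparse in the first color, and so it is $m$-joined in the second.

We have $|X|<d+3m$. If $C$ is red, this holds because $c<2d$. If $C$ is blue, it follows from Lemma~\ref{l:even}, because $|Y|\ge N-n\ge d+3m$. Consequently $c\le2|X|+m<2d+7m$ and
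\begin{equation}\label{eq:Y}
|Y|\ge n+d+5000m-c\ge n/2+4000m\ge |X|+25m.
\end{equation}

The pair $(X,Y)$ already yields a cycle of the second color which is almost as long as $C$. To beat $C$ we need one more path. Put
$$W=\begin{cases} Y&\text{if $\ell_2$ is odd},\\ V\setminus X&\text{if $\ell_2$ is even}.\end{cases}$$
If $\ell_2$ is odd, then $n$ is odd and $C$ is red, so $|W|\ge4d+5000m-c\ge2d+5000m$. If $\ell_2$ is even, then $|W|\ge N-d-3m\ge n+4000m$. Together with \eqref{eq:Y}, this gives in both cases
$$360m\le\ell_1\le\min\{2|Y|,|W|\}-360m.$$
By Corollary~\ref{cor:all}, the pair $(Y,W)$ is not $15m$-joined in the first color. Hence some sets $A\subseteq Y$ and $B\subseteq W$ of size $15m$ form a pair which is sparse in this color. By Fact~\ref{f:other} and Lemma~\ref{l:dfs}, there is a path $P$ of the second color on $25m$ vertices which alternates between $A$ and $B$. It avoids $X$, every second vertex of it lies in $Y$, and if $\ell_2$ is odd, then $V(P)\subseteq Y$.

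Let $c'\in\{c+1,c+2\}$ have the parity of $\ell_2$, and put $\ell=\min\{\ell_2,c'\}$. Then
$$20m\le\ell-|P|\le c+2-25m\le2|X|-20m,$$
and $|Y\setminus V(P)|\ge|X|$ by \eqref{eq:Y}. So Lemma~\ref{l:exact}, with $k=m$, gives a $C_\ell$ of the second color. Either its length is the target $\ell_2$, or it is an admissible cycle longer than $C$. Both are impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eta\le1$. Put $q=\lceil10^5/\eta\rceil$, $s=4000q^9$, and $r=r(C_n,C_{2d})$. By \eqref{eq:ramsey},
$$n\le R(n,d)-1\le r\le2n.$$
If $n<4s/\eta$, take $G=K_r$, whose degrees are less than $8s/\eta\le4000q^{10}$.

If $n\ge4s/\eta$, let $N$ be the largest multiple of $s$ not exceeding $(1+\eta)r$, and put $m=2N/q$. Then $N\le4n$, so $5000m\le\eta n/2\le n$, and
$$N\ge R(n,d)-1+\eta n-s\ge R(n,d)+\eta n/2\ge R(n,d)+5000m.$$
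Thus we can take the graph $G$ from Theorem~\ref{thm:host}.

In both cases $G\to(C_n,C_{2d})$, the graph $G$ has at most $(1+\eta)r\le4n$ vertices, and its maximum degree is less than $2\cdot10^4q^{11}$. Hence the theorem holds with $A_\eta=4\cdot10^4q^{11}$.
\end{proof}

\section{Final remarks}\label{s:remarks}

Lemma~\ref{l:switch} works because in our graph many paths of length three have the same ends. A random graph of constant average degree does not have this property, so our argument does not reprove the results of~\cite{Let,KKM,APS} on random graphs.

The exponent $11$ comes from the crude count in Lemma~\ref{l:switch}, and we have no reason to believe that it is best possible.

\begin{prob}
Determine the order of growth, as $\eta\to0$, of the least constant $A_\eta$ for which Theorem~\ref{thm:main} holds.
\end{prob}

\begin{thebibliography}{99}

\bibitem{APS} P.~Ara\'ujo, M.~Pavez-Sign\'e, and N.~Sanhueza-Matamala, \emph{Ramsey numbers of cycles in random graphs}, arXiv:2208.13028.

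\bibitem{BCS} J.~Balogh, B.~Csaba, and W.~Samotij, \emph{Local resilience of almost spanning trees in random graphs}, Random Structures Algorithms \textbf{38} (2011), 121--139.

\bibitem{BL} M.~Bednarska-Bzd\c{e}ga and T.~{\L}uczak, \emph{On size Ramsey numbers for a pair of cycles}, arXiv preprint, August 2023.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov, \emph{The size Ramsey number of a directed path}, J. Combin. Theory Ser.~B \textbf{102} (2012), 743--755.

\bibitem{BDS} D.~Brada\v{c}, N.~Dragani\'c, and B.~Sudakov, \emph{Effective bounds for induced size-Ramsey numbers of cycles}, Combinatorica \textbf{44} (2024); arXiv:2301.10160.

\bibitem{CJK} D.~Clemens, M.~Jenssen, Y.~Kohayakawa, N.~Morrison, G.~O.~Mota, D.~Reding, and B.~Roberts, \emph{The size-Ramsey number of powers of paths}, J. Graph Theory \textbf{91} (2019), 290--299.

\bibitem{DP} A.~Dudek and P.~Pra{\l}at, \emph{An alternative proof of the linearity of the size-Ramsey number of paths}, Combin. Probab. Comput. \textbf{24} (2015), 551--555.

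\bibitem{FS} R.~J.~Faudree and R.~H.~Schelp, \emph{All Ramsey numbers for cycles in graphs}, Discrete Math. \textbf{8} (1974), 313--329.

\bibitem{FK} L.~Friedman and M.~Krivelevich, \emph{Cycle lengths in expanding graphs}, arXiv:1912.11011.

\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967), 167--170.

\bibitem{HKL} P.~E.~Haxell, Y.~Kohayakawa, and T.~{\L}uczak, \emph{The induced size-Ramsey number of cycles}, Combin. Probab. Comput. \textbf{4} (1995), 217--239.

\bibitem{JKOP} R.~Javadi, F.~Khoeini, G.~R.~Omidi, and A.~Pokrovskiy, \emph{On the size-Ramsey number of cycles}, Combin. Probab. Comput. \textbf{28} (2019), 871--880.

\bibitem{KKM} M.~Krivelevich, G.~Kronenberg, and A.~Mond, \emph{Tur\'an-type problems for long cycles in random and pseudo-random graphs}, arXiv:1911.08539.

\bibitem{Let} S.~Letzter, \emph{Path Ramsey number for random graphs}, Combin. Probab. Comput. \textbf{25} (2016), 612--622.

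\bibitem{P} A.~Pokrovskiy, \emph{Partitioning edge-coloured complete graphs into monochromatic paths and cycles}, J. Combin. Theory Ser.~B \textbf{106} (2014), 70--97.

\bibitem{PS} A.~Pokrovskiy and B.~Sudakov, \emph{Ramsey goodness of cycles}, SIAM J. Discrete Math. \textbf{34} (2020), 1884--1908.

\bibitem{R} V.~Rosta, \emph{On a Ramsey-type problem of J.~A.~Bondy and P.~Erd\H{o}s, I and II}, J. Combin. Theory Ser.~B \textbf{15} (1973), 94--120.

\bibitem{WW} L.~Wang and X.~Wang, \emph{The multicolour size--Ramsey number of an even cycle}, arXiv:2608.30481.

\end{thebibliography}

\end{document}
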